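\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vertex cover algebras,\\ colorings and $\eps$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the hereditary families of hypergraphs whose weighted vertex cover problems have a bounded integrality gap. The condition is that, for a single $m$, the $m$-uniform members have bounded fractional chromatic number. It follows that a hereditary family whose members with large edges are $2$-colorable has $\eps$-nets of size $O(1/\eps)$ and satisfies the fractional form of the linear cover-decomposition conjecture. We prove the conjecture itself for hypergraphs with at most $\exp(k^{1-\alpha})$ edges, where $k$ is the number of colors and $\alpha>0$ is fixed. Algebraically, these results are containments between symbolic and ordinary powers of cover ideals which do not depend on the height.
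\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a hypergraph on the vertex set $V=[n]$, that is, a collection of nonempty subsets of $V$, called edges. A {\em vertex cover} of $H$ is a set which meets every edge. A vector $\cc\in\NN^n$ is a {\em $k$-cover} if $\sum_{i\in E}c_i\ge k$ for every edge $E$. We call $H$ {\em $t$-heavy} if all its edges have at least $t$ vertices. A coloring of $V$ with $k$ colors is {\em polychromatic} if each color occurs in each edge. Such a coloring exists precisely when $H$ has $k$ disjoint vertex covers.

These notions are encoded by the {\em cover ideal}
\[
J(H)=\bigcap_{E\in H}(x_i:\ i\in E)
\]
in a polynomial ring over a field. The monomials of the symbolic power $J(H)^{(k)}$ correspond to the $k$-covers, and the symbolic Rees algebra of $J(H)$ is the vertex cover algebra of \cite{HHT}. Herzog, Hibi, Trung and Zheng \cite[Theorem 2.2]{HHTZ} found that degree two controls these algebras: if no subcomplex of a simplicial complex has a vertex cover algebra with a generator of degree two, then all these algebras are standard graded. They use polarization to turn an arbitrary $k$-cover into the full vertex set of a $k$-heavy hypergraph. Their hypothesis survives polarization, and a coloring theorem of Berge for balanced hypergraphs completes the proof.

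An approximate version of Berge's theorem is a central open problem in the theory of multiple coverings. A family $\F$ of hypergraphs is {\em hereditary} if it is closed under deleting edges and taking traces on sets of vertices. Let $m_k(\F)$ be the least $m$ such that every $m$-heavy member of $\F$ has a polychromatic $k$-coloring. Berge's theorem says that $m_2(\F)=2$ implies $m_k(\F)=k$. The {\em linear cover-decomposition conjecture} predicts that
\[
m_2(\F)<\infty\quad\Longrightarrow\quad m_k(\F)=O(k).
\]
It grew out of Pach's work on coverings of the plane; see \cite{PPT,P1}. P\'alv\"olgyi \cite{P2,P3} showed that the sharp form $m_k\le (k-1)(m_2-1)+1$ already fails for $k=3$.

The conjecture has a well-known consequence, recalled in \cite{P3}. An {\em $\eps$-net} for a probability measure on $V$ is a set which meets all edges of measure at least $\eps$. By passing to the smallest color class, one sees that $m_k(\F)=O(k)$ gives $\eps$-nets of size $O(1/\eps)$. To our knowledge, the best bound obtained so far from $m_2(\F)<\infty$ is $O(\eps^{-1}\log\eps^{-1})$, which holds because the VC-dimension is bounded \cite{HW}. We remove the logarithm, and we do so under a much weaker hypothesis.

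In Section 1 we call $H$ {\em $(m,q)$-balanced} if, on every set of vertices, the traces of size exactly $m$ form a hypergraph of fractional chromatic number at most $q$. The $(2,2)$-balanced hypergraphs are the balanced ones. If $m_2(\F)=m$, then all members of $\F$ are $(m,2)$-balanced. Following the method of \cite{HHTZ}, we show that this property is preserved by polarization.

The main result is Theorem \ref{main} in Section 2. It states that the members of a hereditary family satisfy
\[
J(H)^{(Ck)}\subseteq\overline{J(H)^k}\qquad\text{for all }k
\]
with a common constant $C$ if and only if they are $(m,q)$-balanced for some common $m$ and $q$. Here the bar denotes integral closure. Both conditions are equivalent to a bounded integrality gap for weighted vertex covers. The $\eps$-net bound and the fractional form of the conjecture follow in Corollary \ref{nets}.

The closest earlier results are those of Pyrga and Ray \cite{PR}, Varadarajan \cite{Va}, and Chan, Grant, K\"onemann and Sharpe \cite{CGKS}. They obtain small nets, and in \cite{Va,CGKS} weighted integrality gaps, from sparsity assumptions such as a linear bound on the number of small traces. Colorability gives no such bound, as complete bipartite graphs show. Section 3 supplies a substitute. By an entropy argument we prove that in an $(m,q)$-balanced hypergraph each vertex can be given a short weighted list of other vertices, in such a way that every edge contains a fixed proportion of listed pairs. In Section 4 we combine these lists with the idea of sampling and repairing from \cite{Va,CGKS}.

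Section 5 deals with disjoint vertex covers. Theorem \ref{disjoint} shows that an $(m,q)$-balanced hypergraph with $N$ edges has a polychromatic $k$-coloring as soon as its edges have size at least $C(k+(\log N)^{1+\beta})$, for any fixed $\beta>0$. For general hypergraphs the threshold is of the order $k\log N$; see \cite{BPRS}. Thus the linear conjecture holds for hypergraphs with at most $\exp(k^{1-\alpha})$ edges.

We do not prove the linear conjecture without this restriction. For $(m,q)$-balanced hypergraphs an additive term of roughly logarithmic size is necessary. Removing it would require a use of $2$-colorability that goes beyond its fractional consequences.

\section{Polarizations of hypergraphs}

All hypergraphs are finite, and logarithms are natural. The {\em trace} of an edge $E$ on $X\subseteq V$ is the set $E\cap X$. A {\em restriction} of $H$ is a hypergraph on a set $X\subseteq V$ whose edges are some of the nonempty traces on $X$. So a family is hereditary if it contains all restrictions of its members.

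We use the following standard descriptions; see \cite{HT}.
\begin{itemize}
\item $x^\cc\in J(H)^{(k)}$ if and only if $\cc$ is a $k$-cover.
\item $x^\cc\in J(H)^k$ if and only if there are $k$ vertex covers such that each vertex $i$ lies in at most $c_i$ of them.
\item $x^\cc\in\overline{J(H)^k}$ if and only if $\cc/k$ lies in the Newton polyhedron of $J(H)$. Equivalently, there is a random vertex cover $T$ with $\PP(i\in T)\le c_i/k$ for all $i$.
\end{itemize}

A set of vertices is {\em independent} if it contains no edge. The fractional chromatic number of $H$ is at most $q$, written $\chi^*(H)\le q$, if there is a random independent set which contains each vertex with probability at least $1/q$. This holds if $H$ has a $q$-coloring without monochromatic edges.

Let $m,q\ge2$ be integers. For $X\subseteq V$ we consider the hypergraph
\[
H_m(X)=\{E\cap X:\ E\in H,\ |E\cap X|=m\}
\]
on $X$. We say that $H$ is {\em $(m,q)$-balanced} if $\chi^*(H_m(X))\le q$ for all $X\subseteq V$. This property passes to restrictions.

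A graph satisfies $\chi^*\le2$ if and only if it is bipartite. Moreover, $H$ has a special odd cycle in the sense of \cite{HHTZ} if and only if some graph $H_2(X)$ has an odd cycle. Hence $(2,2)$-balanced means balanced.

For $\cc\in\NN^n$ put $V^\cc=\{(i,j):\ i\in V,\ 1\le j\le c_i\}$, and call $(i,j)$ a copy of $i$. For an edge $E$ let $E^\cc$ be the set of all copies of its vertices. If $\cc$ is a $t$-cover with $t\ge1$, the sets $E^\cc$ form a $t$-heavy hypergraph $H^\cc$ on $V^\cc$. This is the {\em polarization} of \cite{HHTZ}, except that we retain the nonminimal edges. Replacing each copy by its original sends vertex covers of $H^\cc$ to vertex covers of $H$.

The next lemma extends \cite[Lemma 2.3]{HHTZ}.

\begin{Lemma}\label{polar}
If $H$ is $(m,q)$-balanced, then so is $H^\cc$.
\end{Lemma}

\begin{proof}
Let $X\subseteq V^\cc$. Let $V_1$ be the set of vertices with exactly one copy in $X$, and $V_2$ the set of those with at least two. Choose a random independent set $I_1$ of $H_m(V_1)$ which contains each vertex of $V_1$ with probability at least $1/q$. For each $i\in V_2$, divide the copies of $i$ in $X$ into two nonempty sets and select one of the two uniformly at random. Let $I\subseteq X$ consist of the selected sets and the copies of the vertices of $I_1$.

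Each element of $X$ lies in $I$ with probability at least $1/q$. Suppose that $E^\cc\cap X$ has $m$ elements and is contained in $I$. Then $E\cap V_2=\emptyset$. Hence $E\cap V_1$ has $m$ elements and is contained in $I_1$, a contradiction.
\end{proof}

A set $X$ is {\em shattered} by $H$ if every subset of $X$ has the form $E\cap X$ with $E\in H$. The {\em VC-dimension} of $H$ is the largest size of a shattered set.

\begin{Lemma}\label{VC}
An $(m,q)$-balanced hypergraph has VC-dimension less than $mq$.
\end{Lemma}

\begin{proof}
If $X$ is shattered, the independent sets of $H_m(X)$ have at most $m-1$ elements. Therefore $|X|/q\le m-1$.
\end{proof}

\section{Fractional vertex covers}

For a weight vector $w\in\RR_{\ge0}^n$ let $\tau_w(H)$ be the least weight of a vertex cover. Let $\tau_w^*(H)$ be the minimum of $w\cdot z$ over all $z\in\RR_{\ge0}^n$ with $\sum_{i\in E}z_i\ge1$ for every edge $E$.

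\begin{Theorem}\label{main}
For a hereditary family $\F$ the following conditions are equivalent:
\par{\rm (i)} There is an integer $C$ such that $J(H)^{(Ck)}\subseteq\overline{J(H)^k}$ for all $H\in\F$ and $k\ge1$.
\par{\rm (ii)} There is an integer $m$ such that $J(H)^{(m)}\subseteq\overline{J(H)^2}$ for all $H\in\F$.
\par{\rm (iii)} There are integers $m,q\ge2$ such that $\chi^*(H)\le q$ for all $m$-uniform $H\in\F$.
\par{\rm (iv)} There is an integer $C$ such that $\tau_w(H)\le C\tau_w^*(H)$ for all $H\in\F$ and $w\in\RR_{\ge0}^n$.
\end{Theorem}

Polarization reduces this to the following statement about the full vertex set. It takes the place of Berge's theorem and will be proved in Section 4.

\begin{Theorem}\label{heavy}
There is an integer $C=C(m,q)$ such that, for every integer $t\ge1$, each $t$-heavy $(m,q)$-balanced hypergraph has a random vertex cover $T$ with
\[
\PP(v\in T)\le C/t\qquad\text{for all vertices }v.
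\]
\end{Theorem}

\begin{Corollary}\label{covers}
Let $H$ be $(m,q)$-balanced and $C=C(m,q)$. Then $J(H)^{(Ck)}\subseteq\overline{J(H)^k}$ for all $k\ge1$, and $\tau_w(H)\le C\tau_w^*(H)$ for all $w\in\RR_{\ge0}^n$.
\end{Corollary}

\begin{proof}
Let $\cc$ be a $t$-cover. By Lemma \ref{polar} we may apply Theorem \ref{heavy} to $H^\cc$. Replacing copies by their originals, we get a random vertex cover $T$ of $H$ with $\PP(i\in T)\le Cc_i/t$. For $t=Ck$ this is the first assertion.

The minimum defining $\tau_w^*(H)$ is attained at a rational point $\cc/t$, where $\cc$ is a $t$-cover. The expected weight of the corresponding $T$ is at most $C\tau_w^*(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). Take $m=2C$.

(ii) $\Rightarrow$ (iii). We may assume $m\ge2$. If $H\in\F$ is $m$-uniform, then $(1,\ldots,1)$ is an $m$-cover. So there is a random vertex cover which contains each vertex with probability at most $1/2$. Its complement is independent, whence $\chi^*(H)\le2$.

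(iii) $\Rightarrow$ (iv). Since $\F$ is hereditary, its members are $(m,q)$-balanced. Now apply Corollary \ref{covers}.

(iv) $\Rightarrow$ (i). Let $\cc$ be a $Ck$-cover. Then $w\cdot\cc/k\ge C\tau_w^*(H)\ge\tau_w(H)$ for every $w\ge0$. Hence no hyperplane separates $\cc/k$ from the Newton polyhedron of $J(H)$.
\end{proof}

\begin{Corollary}\label{nets}
Let $\F$ be a hereditary family with $m_2(\F)<\infty$, or more generally one satisfying Theorem \ref{main}{\rm (iii)}. There is a constant $C$ such that the following hold for all $H\in\F$.
\par{\rm (i)} For every probability measure $\pi$ on $V$ and every $\eps>0$ there is an $\eps$-net with at most $C/\eps$ elements.
\par{\rm (ii)} If $H$ is $Ck$-heavy, one can give its vertex covers nonnegative weights of total sum $k$ such that the covers containing any given vertex have total weight at most $1$.
\end{Corollary}

\begin{proof}
For (i), apply Corollary \ref{covers} with unit weights to the edges of measure at least $\eps$. For these edges $z=\pi/\eps$ is feasible, so $\tau_w^*\le1/\eps$. For (ii), multiply the distribution in Theorem \ref{heavy} by $k$.
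\end{proof}

Part (ii) is the fractional form of the linear conjecture. The conjecture itself asks for integer weights.

The case $m=2$ of Corollary \ref{covers} says that the integrality gap is bounded whenever the graphs $H_2(X)$ have bounded chromatic number. If they are bipartite, the gap is $1$, by the theory of balanced matrices \cite{Be,FHO}. If $H_2(X)$ has at most $D|X|$ edges for every $X$, these graphs are $2D$-degenerate and thus $(2D+1)$-colorable. So the corollary contains both of these situations, up to the value of the constant. The second includes the case of constant shallow cell complexity in \cite{CGKS}.

By \cite{DFMS}, condition (i) of Theorem \ref{main} means that the asymptotic resurgences of the ideals $J(H)$ are bounded. The upper bounds for resurgences of cover ideals in \cite{JKM} involve the big height, which plays no role here.

\begin{Example}\label{tree}
Consider the complete $t$-ary rooted tree with $t$ levels, $t\ge2$. Following Pach, Tardos and T\'oth \cite{PTT}, let the edges of $H$ be the paths from the root to the leaves and the sets of children of the inner vertices. Then $H$ is $t$-uniform and has at most $2t^{t-1}$ edges.

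It has no two disjoint vertex covers. Indeed, if every set of children has both colors in a $2$-coloring, one can follow the color of the root down to a leaf.

On the other hand, $H$ is $(2,4)$-balanced. The edges of $H_2(X)$ which come from sets of children form a matching. Each edge which comes from a path joins a vertex without a proper ancestor in $X$ to a vertex with one. So $H_2(X)$ is a union of two bipartite graphs.

Thus the integral closure cannot be omitted in Corollary \ref{covers}.
\end{Example}

\section{Codegrees of hypergraphs}

From now on $m$ and $q$ are fixed, and we put $r=mq$. For a measure $\nu$ on the edges of a hypergraph, $\nu(u)$ denotes the measure of the set of edges containing $u$, and $\nu(u,v)$ that of the set of edges containing both $u$ and $v$.

Our first aim is to show that an $r$-uniform $(m,q)$-balanced hypergraph cannot have all its codegrees small. We use mutual information, its chain rule, and Pinsker's inequality \cite{CT}. The last of these says that the total variation distance between the joint law of two random variables and the product of their laws is at most $\sqrt{\iota/2}$, where $\iota$ is their mutual information.

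Two ingredients of the proof come from elsewhere. Conditioning on a small random sample in order to remove correlations is known as pinning; see for instance \cite{RT}. Ordering the vertices by degree in order to handle irregular hypergraphs was used by Saxton and Thomason \cite{ST}.

\begin{Lemma}\label{entropy}
For every $A>0$ there is $\kappa=\kappa(m,q,A)>0$ with the following property. Let $H$ be an $r$-uniform $(m,q)$-balanced hypergraph on a set $U$, and let $\nu$ be a probability measure on its edges. Let $d:U\to\RR_{\ge0}$ satisfy $\sum_ud(u)\le A$ and $\nu(u)\le d(u)$ for all $u$. Then
\[
\nu(u,v)>\kappa\min\{d(u),d(v)\}\qquad\text{for some }u\ne v.
\]
\end{Lemma}

\begin{proof}
Put $\theta=2^{-r-2}r^{-2}$ and $\eta=\theta^2/2$. Choose first $p\in(0,1)$ and then $\kappa>0$ so small that
\begin{equation}\label{choice}
2pA+A(r\kappa p^{-r})^{1/2}+2\kappa Ap^{-r}<\eta.
\end{equation}
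Assume that $\nu(u,v)\le\kappa\min\{d(u),d(v)\}$ for all $u\ne v$. Order $U$ so that $d$ is nonincreasing.

Let $X$ be a uniformly random subset of $U$. Given $X$, let $I\subseteq X$ be a random independent set of $H_m(X)$ which contains each vertex of $X$ with probability at least $1/q$. Let $\xi_u$ be the indicator of $u\in X$. Define $\sigma_u$ to be $0$, $1$ or $2$ according as $u\notin X$, $u\in I$ or $u\in X\setminus I$. Then
\[
\PP(\sigma_u=0)=\tfrac12,\qquad\PP(\sigma_u=1)\ge\tfrac1{2q}.
\]
For a fixed set $S\subseteq U$ write $\sigma(S)=(\sigma_v)_{v\in S}$ and $S_{<u}=\{v\in S:\ v<u\}$. Denoting mutual information by $\mathrm I$, we set
\[
a(u,S)=\mathrm I\bigl(\xi_u;\sigma(S_{<u})\bigr),\qquad
b(u,w,S)=\mathrm I\bigl(\sigma_u;\sigma_w\mid\sigma(S_{<u})\bigr)\quad(u<w).
\]
Note that $0\le a(u,S)\le1$ and $b(u,w,S)\ge0$.

\medskip\noindent
{\em Step 1. There are an edge $R$ and a set $S\supseteq R$ such that $a(u,S)<\eta$ and $b(u,w,S)<\eta$ for all $u\in R$ and all $w\in R$ with $u<w$.}

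Let $U'$ be an initial segment of $U$. The variables $\xi_u$ are independent, and each $\sigma_v$ has entropy at most $\log3<2$. Hence, for every $S$,
\[
\sum_{u\in U'}a(u,S)\le\sum_{u\in U'}\mathrm I\bigl(\xi_u;\sigma(S\cap U')\bigr)
\le\mathrm I\bigl((\xi_u)_{u\in U'};\sigma(S\cap U')\bigr)\le2|S\cap U'|.
\]
Since $d$ is a nonnegative combination of indicators of initial segments, we get
\begin{equation}\label{suma}
\sum_{u\in U}d(u)a(u,S)\le2\sum_{u\in S}d(u).
\end{equation}
The chain rule gives, for every $w$,
\begin{equation}\label{sumb}
\sum_{u\in S_{<w}}b(u,w,S)=\mathrm I\bigl(\sigma(S_{<w});\sigma_w\bigr)\le2.
\end{equation}

Now let $Q$ contain each vertex independently with probability $p$. Choose $R$ according to $\nu$, independently of $Q$, and put $S=Q\cup R$. For a fixed $R$, the law of $S$ is the law of $Q$ conditioned on $R\subseteq Q$. Therefore, by \eqref{sumb},
\begin{align*}
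\EE\sum_{\substack{u,w\in R\\u<w}}b(u,w,S)
&=p^{-r}\,\EE\sum_{R\subseteq Q}\nu(R)\sum_{\substack{u,w\in R\\u<w}}b(u,w,Q)\\
&\le p^{-r}\,\EE\sum_{w\in U}\ \sum_{u\in Q_{<w}}\nu(u,w)\,b(u,w,Q)\ \le\ 2\kappa Ap^{-r}.
\end{align*}
The number $a(u,S)$ does not depend on whether $u\in S$. So the same reasoning gives
\[
\EE\sum_{u\in R}a(u,S)=\sum_{u\in U}\EE\bigl[a(u,Q)\rho_u\bigr],\qquad
\rho_u=p^{1-r}\sum_{\substack{R\ni u\\R\setminus\{u\}\subseteq Q}}\nu(R).
\]
We have $\EE\rho_u=\nu(u)\le d(u)$ and
\begin{align*}
\operatorname{Var}\rho_u&=\sum_{R,R'\ni u}\nu(R)\nu(R')\bigl(p^{1-|R\cap R'|}-1\bigr)\\
&\le p^{-r}\sum_{R\ni u}\nu(R)\sum_{v\in R\setminus\{u\}}\nu(u,v)\ \le\ r\kappa p^{-r}d(u)^2.
\end{align*}
Hence $\EE[a(u,Q)\rho_u]\le d(u)\,\EE a(u,Q)+d(u)(r\kappa p^{-r})^{1/2}$. Summing over $u$ and using \eqref{suma}, we obtain
\[
\EE\sum_{u\in R}a(u,S)\le2pA+A(r\kappa p^{-r})^{1/2}.
\]
By \eqref{choice}, some outcome $(R,S)$ has the required property. We fix it. From here on the only randomness is that of $(X,I)$.

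\medskip\noindent
{\em Step 2. A change of measure on $R$.}

Write $R=\{w_1<\cdots<w_r\}$ and $\sigma_j=\sigma_{w_j}$. Let $Y_j$ be the indicator of $\sigma_j=1$, and let $\G_j$ be the algebra of events generated by $\sigma(S_{<w_j})$. These algebras increase with $j$, and $\sigma_i$ is $\G_j$-measurable for $i<j$.

Put $\beta_j=\PP(\sigma_j=0\mid\G_j)$. Choose a $\G_j$-measurable $\pi_j\in[0,1]$ with $\PP(\sigma_j=1\mid\G_j)=\pi_j(1-\beta_j)$, and define
\[
f_j=\begin{cases}2(1-\pi_j)&\text{if }\sigma_j=0,\\2&\text{if }\sigma_j=1,\\0&\text{if }\sigma_j=2,\end{cases}
\qquad
g_j=\begin{cases}2&\text{if }\sigma_j=0,\\0&\text{otherwise.}\end{cases}
\]
Then
\[
\EE[f_j\mid\G_j]-1=(1-2\pi_j)(2\beta_j-1),\qquad\EE[g_j\mid\G_j]-1=2\beta_j-1.
\]
Since $a(w_j,S)<\eta$, Pinsker's inequality gives $\EE|2\beta_j-1|\le\sqrt{2\eta}=\theta$. Consequently, for every $\G_j$-measurable $W$ with $0\le W\le2^{j-1}$,
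\begin{equation}\label{remove}
|\EE[Wf_j]-\EE W|\le2^{j-1}\theta,\qquad|\EE[Wg_j]-\EE W|\le2^{j-1}\theta.
\end{equation}

Let $k>j$. On each atom of $\G_j$, the product $f_jY_k$ is a function of $(\sigma_j,\sigma_k)$ with values in $[0,2]$. We apply Pinsker's inequality on each atom and then Jensen's inequality. As $b(w_j,w_k,S)<\eta$, this gives $\EE|\operatorname{Cov}(f_j,Y_k\mid\G_j)|\le\theta$. Together with the bound on $\EE[f_j\mid\G_j]-1$, we obtain, for the same $W$,
\begin{equation}\label{removeY}
|\EE[Wf_jY_k]-\EE[WY_k]|\le2^j\theta\qquad(k>j).
\end{equation}

\medskip\noindent
{\em Step 3. The contradiction.}

Put $F_j=f_1\cdots f_j$, $F_0=1$ and $Y=Y_1+\cdots+Y_r$. We estimate $\EE[F_rY]$ in two ways.

Repeated use of \eqref{removeY} gives $\EE[F_{k-1}Y_k]\ge\EE Y_k-2^k\theta$. Since $f_kY_k=2Y_k$, it follows from \eqref{remove} that
\[
\EE[F_rY_k]\ge2\,\EE Y_k-2^{k+1}\theta-2^r\theta\ge\frac1q-3\cdot2^r\theta.
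\]
Thus
\begin{equation}\label{lower}
\EE[F_rY]\ge m-3r2^r\theta.
\end{equation}

Let $B_j$ be the indicator of the event that $Y_j=1$ and $Y_1+\cdots+Y_j=m$. If $B_jF_jg_{j+1}\cdots g_r>0$, then $R\cap X$ has exactly $m$ elements and is contained in $I$. This is impossible, so the product vanishes. By \eqref{remove}, both $\EE[B_jF_jg_{j+1}\cdots g_r]$ and $\EE[B_jF_r]$ differ from $\EE[B_jF_j]$ by at most $2^r\theta$. Hence $\EE[B_jF_r]\le2^{r+1}\theta$.

Moreover, $\EE F_r\le1+2^r\theta$ by \eqref{remove}, and $Y\le m-1+r\sum_jB_j$. Therefore
\[
\EE[F_rY]\le(m-1)(1+2^r\theta)+r^22^{r+1}\theta.
\]
Comparing with \eqref{lower}, and using $r\ge4$ and $m\le r/2$, we arrive at
\[
1\le(3r+m+2r^2)2^r\theta\le3r^22^r\theta=\tfrac34,
\]
a contradiction.
\end{proof}

We now pass to edges of arbitrary size. Set
\[
\delta=(2r)^{-r},\qquad A=64r^r,\qquad\kappa=\kappa(m,q,A),\qquad L=2/\kappa.
\]
For a function $y$ on $V\times V$ and $u\in V$, $E\subseteq V$, we write $y(u,E)=\sum_{v\in E}y(u,v)$ and $y(E)=\sum_{u\in E}y(u,E)$.

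\begin{Proposition}\label{lists}
Let $H$ be $(m,q)$-balanced and let $t\ge r$ be an integer. There is a function $y:V\times V\to[0,1]$ such that
\par{\rm (i)} $y(u,V)\le Lt$ for every vertex $u$,
\par{\rm (ii)} $y(E)\ge\delta t^2$ for every edge $E$ with $t\le|E|<2t$.
\end{Proposition}

\begin{proof}
The functions satisfying (i) form a polytope. By the minimax theorem it suffices to find, for each probability measure $\mu$ on the edges occurring in (ii), a function $y$ in this polytope with $\sum_E\mu(E)y(E)\ge\delta t^2$.

Put $y(u,v)=1$ if $u\ne v$ and $\mu(u,v)>\kappa\mu(u)$, and $y(u,v)=0$ otherwise. Since $\sum_{v\ne u}\mu(u,v)\le2t\mu(u)$, condition (i) holds. Assume that $\sum_E\mu(E)y(E)<\delta t^2$.

Call a set $R$ of $r$ vertices {\em light} if $y(R)=0$. An edge $E$ as in (ii) has at least $(t/r)^r$ subsets of size $r$, and at most $y(E)(2t)^{r-2}$ of them are not light. So the $\mu$-average number of light subsets of an edge is at least $\frac34(t/r)^r$.

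Let $U$ contain each vertex independently with probability $1/t$. For a light set $R$ define
\[
\nu_U(R)=\mu\{E:\ E\cap U=R\},
\]
and let $M_U$ be the total mass of $\nu_U$. For fixed $R\subseteq E$ we have
\[
\PP(E\cap U=R)\ge t^{-r}(1-1/t)^{2t}\ge t^{-r}/16.
\]
Hence $A\,\EE M_U\ge3$. On the other hand, $\EE\sum_{u\in U}\mu(u)<2$. We may therefore fix $U$ with
\[
AM_U>\sum_{u\in U}\mu(u).
\]

Put $\nu=\nu_U/M_U$ and $d(u)=\mu(u)/M_U$ for $u\in U$. The support of $\nu$ is an $r$-uniform restriction of $H$. We have $\sum_ud(u)\le A$ and $\nu(u)\le d(u)$. If $u\ne v$ and $\nu(u,v)>0$, then $u$ and $v$ lie in a light set, so that
\[
\nu(u,v)\le\mu(u,v)/M_U\le\kappa\min\{d(u),d(v)\}.
\]
This contradicts Lemma \ref{entropy}.
\end{proof}

\section{Random vertex covers}

We need the $\eps$-net theorem in the following form \cite{HW,BEHW}.

\begin{Theorem}\label{HW}
For $\eps,\zeta\in(0,1)$ and $r\ge1$ there is an integer $s$ with the following property. If $H$ has VC-dimension at most $r$ and $\pi$ is a probability measure on its vertices, then $s$ independent samples from $\pi$ form an $\eps$-net with probability at least $1-\zeta$.
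\end{Theorem}

A random set of density of the order $1/t$ will miss some edges of size $t$. The next lemma confines a fixed part of every missed edge to a set which is unlikely to contain any given vertex. Put $\gamma=\delta/4$.

\begin{Lemma}\label{step}
There is an integer $K=K(m,q)\ge r$ with the following property. Let $t\ge r$ and $h\ge1$ be integers, and let $H$ be $t$-heavy and $(m,q)$-balanced. Let $S$ contain each vertex independently with probability $1-e^{-Kh/t}$. Then there is a set $X\subseteq V$, determined by $S$, such that
\par{\rm (i)} every edge disjoint from $S$ has at least $\gamma t$ vertices in $X$,
\par{\rm (ii)} $\PP(u\in X)\le(\gamma/2)^h$ for every vertex $u$.
\end{Lemma}

\begin{proof}
Let $s$ be given by Theorem \ref{HW} for $\eps=\gamma/L$ and $\zeta=\gamma/8$. (We may assume $\kappa\le1$, so that $\eps<1$.) Choose $K\ge r$ such that a Poisson variable of mean at least $K\gamma$ is smaller than $s$ with probability at most $\gamma/8$.

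For $j\ge0$ put $t_j=2^jt$, and let $y_j$ be the function of Proposition \ref{lists} for $t_j$. We say that an edge $E$ has {\em class} $j$ if $t_j\le|E|<2t_j$. A vertex $u$ of such an edge is a {\em center} of $E$ if $y_j(u,E)\ge\gamma t_j$. If $E$ has $e$ centers, then
\[
4\gamma t_j^2\le y_j(E)\le2t_je+2t_j\cdot\gamma t_j,
\]
and so $e\ge\gamma t_j$. Let $X$ be the set of all centers of edges disjoint from $S$. Then (i) holds.

Fix $u$ and $j$ such that $u$ is a center of some edge of class $j$. Then $\gamma t_j\le y_j(u,V)\le Lt_j$. For the probability measure
\[
\pi(v)=y_j(u,v)/y_j(u,V),
\]
each edge of class $j$ with center $u$ has measure at least $\gamma/L$.

Draw a Poisson number of independent samples from $\pi$, with mean $Ky_j(u,V)/t_j\ge K\gamma$, and let $S'$ be the set of vertices obtained. By Lemma \ref{VC} and Theorem \ref{HW}, the probability that $S'$ misses some edge of class $j$ with center $u$ is at most $\gamma/4$.

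The set $S'$ contains the vertices independently, with probabilities $1-\exp(-Ky_j(u,v)/t_j)$. As $y_j\le1$, the union of $2^jh$ independent copies of $S'$ can be coupled to lie in $S$. Hence $S$ misses an edge of class $j$ with center $u$ with probability at most $(\gamma/4)^{2^jh}$. Summing over $j$ gives
\[
\PP(u\in X)\le2(\gamma/4)^h\le(\gamma/2)^h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
We take $C=2K$ and use induction on $t$. If $t<r$, we may take $T=V$.

Let $t\ge r$, and let $S$ and $X$ be as in Lemma \ref{step} with $h=1$. The traces on $X$ of the edges disjoint from $S$ form an $(m,q)$-balanced hypergraph. It is $t'$-heavy for $t'=\lceil\gamma t\rceil<t$. Given $S$, the induction hypothesis provides a random vertex cover $T'\subseteq X$ of this hypergraph which contains each vertex with probability at most $C/t'$. Then $T=S\cup T'$ is a vertex cover of $H$, and
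\[
\PP(v\in T)\le\frac Kt+\frac\gamma2\cdot\frac C{\gamma t}=\frac Ct.\qedhere
\]
\end{proof}

\section{Disjoint vertex covers}

Our final result shows that the fractional packing of Corollary \ref{nets} can be made integral at the cost of a small additive term. Varadarajan \cite{Va} was led by his sampling method to the decomposition of deep coverings in geometric settings, and the theorem below is in the same spirit.

\begin{Theorem}\label{disjoint}
For every $\beta>0$ there is $C'=C'(m,q,\beta)$ with the following property. Let $H$ be an $(m,q)$-balanced hypergraph with $N\ge1$ edges, let $k\ge1$, and let $M$ be an integer with
\[
M\ge C'\bigl(k+(\log N)^{1+\beta}\bigr).
\]
Then
\par{\rm (i)} if $H$ is $M$-heavy, it has $k$ disjoint vertex covers,
\par{\rm (ii)} $J(H)^{(M)}\subseteq J(H)^k$.
\end{Theorem}

We shall remove vertex covers one after another. For this we need a random vertex cover which rarely takes many vertices from a single edge.

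\begin{Proposition}\label{moment}
For every $\alpha\in(0,1)$ there is $B=B(m,q,\alpha)$ with the following property. Let $H$ be $t$-heavy and $(m,q)$-balanced, and put $\lambda=t^{-\alpha}/4$. Then $H$ has a random vertex cover $T$ such that
\[
\EE\,e^{\lambda|Z\cap T|}\le1+B\lambda\qquad\text{for all }Z\subseteq V\text{ with }|Z|\le2t.
\]
\end{Proposition}

\begin{proof}
Choose an integer $\Lambda$ with $\Lambda^{\alpha/2}\ge2/\gamma$. Put $t_0=t$ and $t_{i+1}=\lceil\gamma t_i\rceil$, so that $\gamma^it\le t_i\le t$. Let $\ell$ be the first index with $K\Lambda^\ell\ge t_\ell$.

We start with $H^0=H$ on $X_0=V$. For $i<\ell$ we have $t_i>K\ge r$, and we apply Lemma \ref{step} to the $t_i$-heavy hypergraph $H^i$ with $h=\Lambda^i$. This gives sets $S_i,X_{i+1}\subseteq X_i$. Let $H^{i+1}$ consist of the traces on $X_{i+1}$ of those edges of $H^i$ which miss $S_i$. It is $t_{i+1}$-heavy. Finally put $S_\ell=X_\ell$. Then $T=S_0\cup\cdots\cup S_\ell$ is a vertex cover of $H$.

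Given the previous steps, $S_i$ contains the vertices of $X_i$ independently, each with probability at most
\[
p_i=\min\{1,K\Lambda^i/t_i\}.
\]
Moreover $\PP(u\in X_i)\le P_i$, where $P_0=1$ and $P_i=\exp(-\Lambda^{i-1})$ for $i\ge1$.

Put $\lambda_i=2^{i+1}\lambda$. If $\ell\ge1$, then $\Lambda^{\ell-1}\le t$ and hence $2^{\ell-1}\le t^\alpha$. So $\lambda_i\le1$ for all $i\le\ell$, and this also holds if $\ell=0$. By convexity,
\begin{equation}\label{convex}
e^{\lambda|Z\cap T|}-1\le\sum_{i=0}^\ell2^{-i-1}\bigl(e^{\lambda_i|Z\cap S_i|}-1\bigr).
\end{equation}
Since $e^{\lambda_i}-1\le2\lambda_i$, the conditional expectation of $e^{\lambda_i|Z\cap S_i|}$, given the previous steps, is at most
\[
\exp\bigl(2\lambda_ip_i|Z\cap X_i|\bigr)\le1+2\lambda_ip_i|Z\cap X_i|\,e^{a_i},\qquad a_i=4\lambda_ip_it.
\]
As $\EE|Z\cap X_i|\le2tP_i$, the $i$th summand of \eqref{convex} has expectation at most $4\lambda p_it\,P_ie^{a_i}$.

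Put $b_i=K(\Lambda/\gamma)^i$. Then $p_it\le\min\{b_i,t\}\le b_i^{1-\alpha}t^\alpha$, whence
\[
a_i\le2^{i+1}b_i^{1-\alpha}\le2K\Lambda^{(1-\alpha/2)i}.
\]
So we may take
\[
B=4\sum_{i\ge0}b_iP_i\exp\bigl(2K\Lambda^{(1-\alpha/2)i}\bigr).
\]
This series converges because $P_i=\exp(-\Lambda^{i-1})$ for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
(i) We use an exponential potential, as in the method of pessimistic estimators \cite{Ra}. Put $\alpha=\beta/(1+\beta)$, take $B$ from Proposition \ref{moment}, and set
\[
t=\bigl\lceil\max\{2Bk,\ (8\log N)^{1+\beta}\}\bigr\rceil,\qquad\lambda=t^{-\alpha}/4.
\]
Then $\log N\le\lambda t/2$ and $B\lambda k\le\lambda t/2$. For a suitable $C'$ we have $M\ge2t$. Choose a set $Z_E\subseteq E$ of size $2t$ in each edge $E$, and define
\[
\Phi(D)=\sum_{E\in H}e^{\lambda|Z_E\cap D|}\qquad(D\subseteq V).
\]

We show by induction on $s\le k$ that there are $s$ disjoint vertex covers whose union $D$ satisfies $\Phi(D)\le Ne^{B\lambda s}$. This is clear for $s=0$. Suppose that it holds for some $s<k$. Then $\Phi(D)\le e^{\lambda t}$, so $|Z_E\cap D|\le t$ for all $E$. Hence the traces on $V\setminus D$ form a $t$-heavy $(m,q)$-balanced hypergraph. For its random vertex cover $T$ from Proposition \ref{moment} we have
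\[
\EE\,\Phi(D\cup T)\le(1+B\lambda)\Phi(D).
\]
Some outcome of $T$ therefore completes the induction step.

(ii) Let $\cc$ be an $M$-cover. The polarization $H^\cc$ is $M$-heavy, has at most $N$ edges, and is $(m,q)$-balanced by Lemma \ref{polar}. By (i) it has $k$ disjoint vertex covers. Their images in $V$ use each vertex $i$ at most $c_i$ times. Hence $x^\cc\in J(H)^k$.
\end{proof}

\begin{Corollary}\label{conjecture}
Let $\F$ be a hereditary family with $m_2(\F)<\infty$, and let $0<\alpha<1$. There is a constant $C''$ such that, for all $k\ge1$, every $C''k$-heavy member of $\F$ with at most $\exp(k^{1-\alpha})$ edges has a polychromatic $k$-coloring. The same holds with vertices in place of edges.
\end{Corollary}

\begin{proof}The members of $\F$ are $(m,2)$-balanced for $m=\max\{2,m_2(\F)\}$. Apply Theorem \ref{disjoint} with $1+\beta=1/(1-\alpha)$. For the last assertion, Lemma \ref{VC} and the Sauer--Shelah lemma give $N\le(n+1)^{2m}$.
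\end{proof}

The hypergraphs of Example \ref{tree} are $(2,4)$-balanced, have edges of size at least $(1-o(1))\log N/\log\log N$, and have no two disjoint vertex covers. So the term $(\log N)^{1+\beta}$ in Theorem \ref{disjoint} cannot be replaced by $o(\log N/\log\log N)$. The linear conjecture asserts that it can be omitted for hereditary families with $m_2<\infty$.

\begin{thebibliography}{99}

\bibitem{Be} C.\ Berge, Hypergraphs. Combinatorics of finite sets. North-Holland, Amsterdam, 1989.

\bibitem{BEHW} A.\ Blumer, A.\ Ehrenfeucht, D.\ Haussler and M.\ K.\ Warmuth, Learnability and the Vapnik--Chervonenkis dimension. J.\ ACM {\bf 36} (1989), 929--965.

\bibitem{BPRS} B.\ Bollob\'as, D.\ Pritchard, T.\ Rothvo\ss{} and A.\ Scott, Cover-decomposition and polychromatic numbers. SIAM J.\ Discrete Math.\ {\bf 27} (2013), 240--256.

\bibitem{CGKS} T.\ M.\ Chan, E.\ Grant, J.\ K\"onemann and M.\ Sharpe, Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. Proc.\ SODA 2012, 1576--1585.

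\bibitem{CT} T.\ M.\ Cover and J.\ A.\ Thomas, Elements of information theory (second edition). Wiley, 2006.

\bibitem{DFMS} M.\ DiPasquale, C.\ A.\ Francisco, J.\ Mermin and J.\ Schweig, Asymptotic resurgence via integral closures. Trans.\ Amer.\ Math.\ Soc.\ {\bf 372} (2019), 6655--6676.

\bibitem{FHO} D.\ R.\ Fulkerson, A.\ J.\ Hoffman and R.\ Oppenheim, On balanced matrices. Math.\ Programming Stud.\ {\bf 1} (1974), 120--132.

\bibitem{HT} H.\ T.\ H\`a and N.\ V.\ Trung, Membership criteria and containments of powers of monomial ideals. arXiv:1808.05899.

\bibitem{HW} D.\ Haussler and E.\ Welzl, $\eps$-nets and simplex range queries. Discrete Comput.\ Geom.\ {\bf 2} (1987), 127--151.

\bibitem{HHT} J.\ Herzog, T.\ Hibi and N.\ V.\ Trung, Symbolic powers of monomial ideals and vertex cover algebras. Adv.\ Math.\ {\bf 210} (2007), 304--322.

\bibitem{HHTZ} J.\ Herzog, T.\ Hibi, N.\ V.\ Trung and X.\ Zheng, Standard graded vertex cover algebras, cycles and leaves. Trans.\ Amer.\ Math.\ Soc.\ {\bf 360} (2008), 6231--6249.

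\bibitem{JKM} A.\ V.\ Jayanthan, A.\ Kumar and V.\ Mukundan, On the resurgence and asymptotic resurgence of homogeneous ideals. arXiv:2106.15261.

\bibitem{PPT} J.\ Pach, D.\ P\'alv\"olgyi and G.\ T\'oth, Survey on decomposition of multiple coverings. Geometry---intuitive, discrete, and convex, 219--257, Bolyai Soc.\ Math.\ Stud.\ 24, Springer, 2013.

\bibitem{PTT} J.\ Pach, G.\ Tardos and G.\ T\'oth, Indecomposable coverings. Canad.\ Math.\ Bull.\ {\bf 52} (2009), 451--463.

\bibitem{P1} D.\ P\'alv\"olgyi, Decomposition of geometric set systems and graphs. PhD thesis, EPFL, 2010, arXiv:1009.4641.

\bibitem{P2} D.\ P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families II. arXiv:2604.24412.

\bibitem{P3} D.\ P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families III. arXiv:2611.28664.

\bibitem{PR} E.\ Pyrga and S.\ Ray, New existence proofs for $\eps$-nets. Proc.\ SoCG 2008, 199--207.

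\bibitem{Ra} P.\ Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs. J.\ Comput.\ System Sci.\ {\bf 37} (1988), 130--143.

\bibitem{RT} P.\ Raghavendra and N.\ Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc.\ SODA 2012, 373--387.

\bibitem{ST} D.\ Saxton and A.\ Thomason, Hypergraph containers. Invent.\ Math.\ {\bf 201} (2015), 925--992.

\bibitem{Va} K.\ Varadarajan, Weighted geometric set cover via quasi-uniform sampling. Proc.\ STOC 2010, 641--647.

\end{thebibliography}
\end{document}
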